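\documentclass[11pt]{amsart}

\usepackage{amssymb,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{headtheorem}{Theorem}
\renewcommand{\theheadtheorem}{\Alph{headtheorem}}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{notn}[thm]{Notation}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\bx}{{\bm{x}}}
\newcommand{\bd}{{\bm{d}}}
\newcommand{\be}{{\bm{e}}}
\newcommand{\bn}{{\bm{n}}}
\newcommand{\bq}{{\bm{q}}}
\newcommand{\bmu}{{\bm{\mu}}}
\newcommand{\bnu}{{\bm{\nu}}}
\newcommand{\balpha}{{\bm{\alpha}}}
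\newcommand{\bbeta}{{\bm{\beta}}}
\newcommand{\bdelta}{{\bm{\delta}}}
\newcommand{\bzero}{{\bm{0}}}
\newcommand{\bone}{{\bm{1}}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\Sylv}{\mathrm{Sylv}}
\newcommand{\sylv}{\mathrm{sylv}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Sylvester forms and duality via Laurent monomials]
{Multigraded Sylvester forms and Duality via Laurent Monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of two theorems of Bus\'e, Chardin and Nemati on the inertia forms of $n+1$ generic polynomials on an $n$-dimensional product of projective spaces: the duality theorem, and the theorem that multigraded Sylvester forms are bases of the components close to the critical degree. We obtain the duality map from a small complex of Laurent monomials, and we evaluate it on every Sylvester form by one identity in an exterior algebra. The base ring is any commutative ring. That the twisted Jacobian is a generator, the longest step of the original proof, becomes a special case.
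\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

To eliminate the variables from homogeneous equations, one saturates the ideal $I$ that they generate with respect to the irrelevant ideal. The elements of the saturation $I^{\sat}$ are the \emph{inertia forms} of classical elimination theory, and the resultant is the best known of them. The elements of $I$ are inertia forms for a trivial reason, so the object to describe is the quotient $I^{\sat}/I$.

For $n+1$ generic forms of degrees $d_0,\ldots,d_n$ on $\PP^n$, such a description is found in the work of Jouanolou \cite{J91,J97}. Let $A$ be the ring of coefficients, $C=A[x_0,\ldots,x_n]$ and $\delta=\sum_i(d_i-1)$. Then $(I^{\sat}/I)_{\delta-\mu}$ is the $A$-dual of $(C/I)_\mu$, and for $0\leq\mu<\min_i d_i$ it has a basis made of explicit determinants, the Sylvester forms. Adding these forms as columns to a Macaulay matrix allows one to eliminate in a lower degree, and therefore with a smaller matrix.

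\medskip

Bus\'e, Chardin and Nemati \cite{BCN} carried this over to $\PP^{n_1}\times\cdots\times\PP^{n_r}$. Put $n=n_1+\cdots+n_r$ and let $I$ be the ideal of $C=A[\bx_1,\ldots,\bx_r]$ generated by generic polynomials $F_0,\ldots,F_n$ of multidegrees $\bd_i=(d_{i,1},\ldots,d_{i,r})$, over an arbitrary commutative ring $k$. The critical degree is now $\bdelta=\sum_i\bd_i-(n_1+1,\ldots,n_r+1)$, and duality holds outside two explicit regions $\Gamma_0,\Gamma_1\subset\ZZ^r$, which are recalled in Notation \ref{notation}. Our purpose is to give a simpler proof of their two main results.

\begin{headtheorem}[{\cite[Theorem 3.10]{BCN}}]\label{thmA}
For every $\bnu\in\ZZ^r$ outside $\Gamma_0\cup\Gamma_1$, there is an isomorphism of $A$-modules
$$(I^{\sat}/I)_\bnu\simeq\Hom_A\big((C/I)_{\bdelta-\bnu},A\big).$$
\end{headtheorem}

\noindent The second result concerns the multigraded Sylvester forms, which are determinants indexed by the monomials of low degree (Definition \ref{def:sylv}).

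\begin{headtheorem}[{\cite[Theorem 4.9]{BCN}}]\label{thmB}
Let $\bmu\in\ZZ^r$ satisfy $0\leq\mu_j<\min_i d_{i,j}$ for all $j$. Then $(I^{\sat}/I)_{\bdelta-\bmu}$ is a free $A$-module, and the classes of the Sylvester forms indexed by the monomials of degree $\bmu$ are a basis.
\end{headtheorem}

The proof in \cite{BCN} has three stages. First, Theorem \ref{thmA} is deduced from the two \v{C}ech--Koszul spectral sequences and the local cohomology of $C$. Second, the case $\bmu=\bzero$ of Theorem \ref{thmB} is established \cite[Proposition 4.3]{BCN}; here the only Sylvester form is the twisted Jacobian. This is the long stage. It needs results on the syzygies of the $F_i$ and on systems with fewer equations, a lemma saying that a nontrivial inertia form of degree $\bdelta$ involves every coefficient, an induction on $n$ with two cases, reduction modulo every prime, and a change of base ring. Third, the products of Sylvester forms by monomials are computed, which reduces the general case to $\bmu=\bzero$. The extension to toric varieties over a field by Bus\'e and Checa \cite{BC} also goes through a duality, a generator in degree $\bdelta$ and a multiplication table. Over $\mathbb{C}$, the table can be derived from the transformation law for toric residues and the residue computation of Cattani, Cox and Dickenstein \cite[Theorem 0.1 and Proposition 2.4]{CCD}; see \cite[Remark 4.8]{BCN}.

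We replace the second and third stages by the single formula
$$\tau(\Sylv_\balpha)=\bx^{-\balpha-\bone},$$
where $\tau$ is the duality map (Proposition \ref{prop:key}). It says that the Sylvester forms are the dual basis of the monomials. To make this formula easy to check, we construct $\tau$ from a complex $L$ of Laurent monomials instead of the \v{C}ech complex. In $L$, all the unwanted terms of the computation are zero. The homology of $L$ can also be read off directly, so the first stage needs neither local cohomology nor spectral sequences. Besides the long exact sequence of homology, the only result we quote is that the Koszul complex of a regular sequence is acyclic.

Several ingredients have earlier sources. The complex $L$ is the Cousin complex of the standard cell decomposition, in the sense of Grothendieck and Kempf \cite{Kempf}, written in monomials. Our proof of Theorem \ref{thmA} keeps the principle of the one in \cite{BCN}, and $\tau$ plays the role of the inverse of Jouanolou's transgression \cite{J09}. The change of variables in Lemma \ref{lem:generic} is classical; see \cite[\S 4]{J91} and \cite[Lemma 3.2]{BCN}. We write Sylvester forms as in \cite{CCD,BC}. Finally, the chain of minors in the proof of Proposition \ref{prop:key} is a relative of the \v{C}ech cochain of \cite[Proposition 1.1]{CCD}.

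Section \ref{sec:single} describes $L$ for one projective space. Theorem \ref{thmA} is proved in Section \ref{sec:duality} and Theorem \ref{thmB} in Section \ref{sec:sylv}. Section \ref{sec:matrices} records the consequence for elimination matrices and works out the case of $\PP^1\times\PP^1$.

\section{Preliminaries: a single set of variables}\label{sec:single}

In this section $A$ is any commutative ring and $C=A[x_0,\ldots,x_m]$, with $m\geq1$. For $0\leq q\leq m$, let $L_q$ be the quotient of $C[x_q^{-1},\ldots,x_m^{-1}]$ by the $A$-span of the monomials in which some $x_l$ with $l>q$ has a nonnegative exponent. This span is stable under multiplication by the variables and by $x_q^{-1}$, so $L_q$ is a graded $C[x_q^{-1}]$-module. Over $A$, it is free on the monomials $x_0^{a_0}\cdots x_m^{a_m}$ with
$$a_0,\ldots,a_{q-1}\geq0,\qquad a_q\in\ZZ,\qquad a_{q+1},\ldots,a_m<0.$$
In particular $L_m=C[x_m^{-1}]$.

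For $q\geq1$, the inclusion of the rings of Laurent polynomials induces a $C$-linear map $\pi:L_q\to L_{q-1}$. It sends a basis monomial to itself if $a_q<0$, and to zero otherwise. Since $a_{q-1}\geq 0$ for every basis monomial of $L_q$, we get a complex
\begin{equation}\label{eq:single}
0\to L_m\xrightarrow{\ \pi\ }L_{m-1}\xrightarrow{\ \pi\ }\cdots\xrightarrow{\ \pi\ }L_0\to0.
\end{equation}

\begin{lem}\label{lem:single}
As a complex of graded $A$-modules, \eqref{eq:single} is the direct sum of $C$ in position $m$, of the span of the monomials with only negative exponents in position $0$, and of a contractible complex.
\end{lem}

\begin{proof}
Write $L_q=L_q^+\oplus L_q^-$, according to whether $a_q\geq0$ or $a_q<0$. For $q\geq1$, the map $\pi$ kills $L_q^+$ and sends the basis of $L_q^-$ bijectively to that of $L_{q-1}^+$. The two summands left over are $L_m^+=C$ and $L_0^-$.
\end{proof}

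\section{Saturation and duality in the multigraded case}\label{sec:duality}

We now take the tensor product of $r$ complexes of the form \eqref{eq:single} and use it to construct the duality map. The following notation is kept until the end of the paper.

\begin{notn}\label{notation}
Let $\bn=(n_1,\ldots,n_r)$ have positive entries with sum $n$, and let $\bx_j=(x_{j,0},\ldots,x_{j,n_j})$ be variables whose degree is the $j$-th unit vector $\be_j\in\ZZ^r$. For $0\leq i\leq n$, let $\bd_i\in\ZZ^r$ have positive entries $d_{i,j}$ and put
$$F_i=\sum_{\deg\bx^\balpha=\bd_i}U_{i,\balpha}\,\bx^\balpha\ \in\ C=A[\bx_1,\ldots,\bx_r],$$
where $A$ is the polynomial ring in all the $U_{i,\balpha}$ over a commutative ring $k$. The letter $\bq$ always denotes an element of $\ZZ^r$ with $0\leq q_j\leq n_j$ for all $j$, and $|\bq|=\sum_j q_j$. The irrelevant ideal $\bb$ is generated by the monomials $\sigma_\bq=x_{1,q_1}\cdots x_{r,q_r}$. We put
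$$I=(F_0,\ldots,F_n),\qquad I^{\sat}=(I:\bb^\infty),\qquad B=C/I.$$
For $\lambda\subset\{0,\ldots,n\}$ write $\bd_\lambda=\sum_{i\in\lambda}\bd_i$. Let $\bd=\bd_0+\cdots+\bd_n$ and $\bdelta=\bd-(n_1+1,\ldots,n_r+1)$. For $J\subset\{1,\ldots,r\}$ write $n(J)=\sum_{j\in J}n_j$ and
$$Q_J=\{\bnu\in\ZZ^r\ :\ \nu_j\leq-n_j-1\text{ for }j\in J,\ \ \nu_j\geq0\text{ for }j\notin J\}.$$
The regions of Theorem \ref{thmA}, in their explicit form \cite[Corollary 3.8]{BCN}, are
$$\Gamma_s=\bigcup_{\emptyset\neq J\subsetneq\{1,\ldots,r\}}\ \ \bigcup_{\sharp\lambda=n(J)+s}(\bd_\lambda+Q_J),\qquad s=0,1.$$
\end{notn}

Let $L^{(j)}$ be the complex \eqref{eq:single} for $A[\bx_j]$, with differential $\pi_j$. We denote by $L$ the tensor product of these complexes over $A$. Its terms are
$$L_p=\bigoplus_{|\bq|=p}L_\bq\quad(0\leq p\leq n),\qquad L_\bq=L^{(1)}_{q_1}\otimes_A\cdots\otimes_AL^{(r)}_{q_r},$$
and its differential is given on $L_\bq$ by
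\begin{equation}\label{eq:pi}
\pi=\sum_{j\,:\,q_j>0}(-1)^{q_{j+1}+\cdots+q_r}\,\pi_j.
\end{equation}
This is a complex of $\ZZ^r$-graded $C$-modules. Each $L_\bq$ is a module over $C[\sigma_\bq^{-1}]$, and $L_n=C[\sigma_\bn^{-1}]$. We need two lemmas about $L$.

\begin{lem}\label{lem:homology}
The homology of $L$ has the following properties.
\begin{enumerate}
\item $H_n(L)$ is the submodule $C$ of $L_n$.
\item $\check C:=H_0(L)$ is free over $A$ on the monomials with only negative exponents. The other monomials of $L_0$ are zero in $\check C$.
\item If $H_p(L)_\bnu\neq0$, then $\bnu\in Q_J$ for some $J$ with $n(J)=n-p$.
\end{enumerate}
\end{lem}

\begin{proof}
Decompose each $L^{(j)}$ by Lemma \ref{lem:single} and expand the tensor product. A summand with a contractible factor is contractible. There remains one summand for each $J\subset\{1,\ldots,r\}$, placed in position $n-n(J)$. It is spanned by the monomials whose exponents in $\bx_j$ are all negative for $j\in J$ and all nonnegative for $j\notin J$. Their degrees lie in $Q_J$.
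\end{proof}

\begin{lem}\label{lem:generic}
The sequence $F_0,\ldots,F_n$ is regular on every $L_\bq$. Moreover, $I^{\sat}=C\cap IL_n$.
\end{lem}

\begin{proof}
Fix $\bq$ and let $V_i$ be the coefficient in $F_i$ of $m_i=\prod_jx_{j,q_j}^{d_{i,j}}$. Let $A'$ be the polynomial ring over $k$ in the remaining coefficients, and put $C'=A'[\bx_1,\ldots,\bx_r][\sigma_\bq^{-1}]$. Then $F_i-m_iV_i\in C'$, and $m_i$ is a unit of $C'$. Hence
$$C[\sigma_\bq^{-1}]=C'[V_0,\ldots,V_n]=C'[F_0,\ldots,F_n]$$
is a polynomial ring over $C'$ in the $F_i$. If $L'_\bq$ is defined like $L_\bq$ with $A'$ in place of $A$, then $L_\bq=L'_\bq\otimes_{C'}C[\sigma_\bq^{-1}]$ is the module of polynomials in $F_0,\ldots,F_n$ with coefficients in $L'_\bq$. This proves the first claim.

We also get $B[\sigma_\bq^{-1}]\simeq C'$, a ring in which $\sigma_\bn$ is a nonzerodivisor. So an element of $C$ vanishes in $B[\sigma_\bn^{-1}]$ if and only if it vanishes in every $B[\sigma_\bq^{-1}]$. This is the second claim.
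\end{proof}

Let $T_0,\ldots,T_n$ be the basis of $C^{n+1}$ and put $F=\sum_iF_iT_i$. We write the Koszul complex of the $F_i$ as
$$K^p={\textstyle\bigwedge^p}\,C^{n+1},\qquad\partial:K^p\to K^{p+1},\quad\partial(\omega)=\omega\wedge F.$$
We give $T_{i_1}\wedge\cdots\wedge T_{i_p}$ the degree $\bd_\lambda$, where $\lambda$ is the complement of $\{i_1,\ldots,i_p\}$. Then $\partial$ has degree zero and
\begin{equation}\label{eq:K}
K^p=\bigoplus_{\sharp\lambda=n+1-p}C(-\bd_\lambda).
\end{equation}
We identify $K^{n+1}$ with $C$ by means of $T_0\wedge\cdots\wedge T_n$.

Each $E^p=K^p\otimes_CL$ is a complex with differential $\pi$, and $\partial:E^p\to E^{p+1}$ is a morphism of complexes. If a sequence is regular on a module, then its Koszul complex with coefficients in that module is exact except at its last term \cite[Proposition 1.6.10 and Corollary 1.6.14]{BH}. By Lemma \ref{lem:generic}, the images $Z^p=\partial(E^{p-1})$ therefore fit in short exact sequences of complexes
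$$0\to Z^p\to E^p\xrightarrow{\ \partial\ }Z^{p+1}\to0\qquad(1\leq p\leq n),$$
and $\partial$ identifies $E^0=L(-\bd)$ with $Z^1$. We obtain exact sequences of graded $C$-modules
\begin{equation}\label{eq:les}
H_p(E^p)\to H_p(Z^{p+1})\xrightarrow{\ c_p\ }H_{p-1}(Z^p)\to H_{p-1}(E^p)\qquad(1\leq p\leq n).
\end{equation}
At one end, $H_0(Z^1)=\check C(-\bd)$. At the other end $Z^{n+1}=IL$, so that $H_n(Z^{n+1})=C\cap IL_n=I^{\sat}$ by the two lemmas.

\begin{defn}
The \emph{duality map} is the graded $C$-linear map
$$\tau=c_1\circ\cdots\circ c_n:\ I^{\sat}\to\check C(-\bd).$$
\end{defn}

\begin{rem}\label{rem:chain}
The connecting map $c_p$ sends the class of a cycle $\partial w$ to the class of $\pi w$. This gives a way to compute $\tau$. Suppose that $P\in C$ and that elements $w_p\in K^p\otimes_CL_p$, $0\leq p\leq n$, satisfy
$$\partial w_n=P\qquad\text{and}\qquad\partial w_p=\pi w_{p+1}\quad(0\leq p<n).$$
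Then $P\in C\cap IL_n=I^{\sat}$, and $\tau(P)$ is the class of $w_0$.
\end{rem}

Let $\bx^{-\bone}$ be the product of all the $x_{j,l}^{-1}$, and let $\rho:\check C\to A$ extract the coefficient of this monomial. The next statement contains Theorem \ref{thmA}.

\begin{thm}\label{thm:duality}
For every $\bnu\in\ZZ^r$, the rule $\tau_\bnu(P)(R)=\rho(R\,\tau(P))$ defines an $A$-linear map
$$\tau_\bnu:(I^{\sat}/I)_\bnu\to\Hom_A(B_{\bdelta-\bnu},A).$$
It is injective if $\bnu\notin\Gamma_1$, and surjective if $\bnu\notin\Gamma_0$.
\end{thm}

\begin{proof}
Since $K^s$ is free, $H_p(E^s)=K^s\otimes_CH_p(L)$. For $p=n$, the first map in \eqref{eq:les} is thus $\partial:K^n\to I^{\sat}$, so the kernel of $c_n$ is $I$. For $p=1$, the last map in \eqref{eq:les} is $\phi\mapsto(F_0\phi,\ldots,F_n\phi)$, so the image of $c_1$ is
$$N=\{\phi\in\check C(-\bd)\ :\ I\phi=0\}.$$

Let $0<p<n$. A set $J$ with $n(J)=n-p$ is nonempty and proper. Hence Lemma \ref{lem:homology}(3) and \eqref{eq:K} give
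$$H_p(E^p)_\bnu=0\ \text{ if }\bnu\notin\Gamma_1,\qquad H_p(E^{p+1})_\bnu=0\ \text{ if }\bnu\notin\Gamma_0.$$
By \eqref{eq:les}, the maps $c_1,\ldots,c_{n-1}$ are injective in degree $\bnu$ in the first case, and the maps $c_2,\ldots,c_n$ are surjective in degree $\bnu$ in the second. So the map $(I^{\sat}/I)_\bnu\to N_\bnu$ induced by $\tau$ is injective in the first case and surjective in the second.

It remains to identify $N_\bnu$. A basis of $\check C(-\bd)_\bnu$ is given by the $\bx^{-\bbeta-\bone}$, where $\bx^\bbeta$ runs through the monomials of $C_{\bdelta-\bnu}$. These two bases are dual for the pairing $(\phi,R)\mapsto\rho(R\phi)$, which is therefore perfect for every $\bnu$. It follows that $\phi$ is orthogonal to $F_iC_{\bdelta-\bnu-\bd_i}$ if and only if $F_i\phi=0$. Thus the pairing identifies $N_\bnu$ with $\Hom_A(B_{\bdelta-\bnu},A)$.
\end{proof}

\begin{cor}\label{cor:box}
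If $\mu_j<\min_id_{i,j}$ for all $j$, then $\tau_{\bdelta-\bmu}$ is an isomorphism from $(I^{\sat}/I)_{\bdelta-\bmu}$ onto $\Hom_A(C_\bmu,A)$.
\end{cor}

\begin{proof}
We have $B_\bmu=C_\bmu$, so it is enough to show that $\bdelta-\bmu\notin\Gamma_0\cup\Gamma_1$. Otherwise $\bdelta-\bmu\in\bd_\lambda+Q_J$, with $J$ nonempty and $\sharp\lambda\leq n(J)+1\leq n$. Choose $j\in J$ and $i\notin\lambda$. The $j$-th coordinate gives $\delta_j-\mu_j\leq\delta_j-d_{i,j}$, contrary to the hypothesis.
\end{proof}

\section{Sylvester forms as a dual basis}\label{sec:sylv}

In this section we evaluate $\tau$ on the Sylvester forms. We fix $\bmu\in\ZZ^r$ such that
\begin{equation}\label{eq:box}
0\leq\mu_j<\min_id_{i,j}\qquad\text{for }j=1,\ldots,r.
\end{equation}

\subsection*{The determinants}
Given a monomial $\bx^\balpha=\prod_{j,l}x_{j,l}^{\alpha_{j,l}}$ of degree $\bmu$, put
$$y_{j,l}=x_{j,l}^{\alpha_{j,l}+1},\qquad z=y_{1,n_1}\cdots y_{r,n_r}.$$
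By \eqref{eq:box}, a monomial of degree $\bd_i$ is divisible, for each $j$, by one of $y_{j,0},\ldots,y_{j,n_j}$. So it is divisible by $z$ or by some $y_{j,l}$ with $l<n_j$. We can therefore write
\begin{equation}\label{eq:decomp}
F=\sum_{j=1}^r\ \sum_{l<n_j}y_{j,l}\,G_{j,l}+z\,G_\infty,
\end{equation}
where $G_{j,l}$ and $G_\infty$ are vectors in $C^{n+1}$ whose $i$-th entries are multihomogeneous of degrees $\bd_i-\deg y_{j,l}$ and $\bd_i-\deg z$.

\begin{defn}\label{def:sylv}
The \emph{Sylvester form} attached to \eqref{eq:decomp} is
$$\Sylv_\balpha=\det(G_{1,0},\ldots,G_{1,n_1-1},\ \ldots,\ G_{r,0},\ldots,G_{r,n_r-1},\ G_\infty)\in C_{\bdelta-\bmu}.$$
Its class in $B$ is written $\sylv_\balpha$. The form $\Sylv_\bzero$ is the \emph{twisted Jacobian}.
\end{defn}

\begin{rem}
This includes the forms of \cite[Definition 4.6]{BCN}. The nested decompositions used there are the decompositions \eqref{eq:decomp} in which
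$$G_{j,l}=y_{1,n_1}\cdots y_{j-1,n_{j-1}}\,\big(F^{(j)}_{i,l}\big)_i\qquad\text{and}\qquad G_\infty=\big(F^{(r)}_{i,n_r}\big)_i$$
for some polynomials $F^{(j)}_{i,l}$. Taking the monomials out of the columns shows that $\Sylv_\balpha$ is the determinant of the $F^{(j)}_{i,l}$ multiplied by $\prod_{j<r}y_{j,n_j}^{\,n_{j+1}+\cdots+n_r}$, which is the definition in \cite{BCN}.
\end{rem}

\subsection*{The basis theorem}
Theorem \ref{thmB} rests on the following computation.

\begin{prop}\label{prop:key}
For every decomposition \eqref{eq:decomp}, the form $\Sylv_\balpha$ lies in $I^{\sat}$ and $\tau(\Sylv_\balpha)=\bx^{-\balpha-\bone}$.
\end{prop}

\begin{proof}
For each $\bq$ put
$$\omega_\bq=\bigwedge_{j=1}^r\big(G_{j,0}\wedge\cdots\wedge G_{j,q_j-1}\big)\in K^{|\bq|},\qquad
u_\bq=\prod_{j=1}^r\frac1{y_{j,q_j}\cdots y_{j,n_j}}\in L_\bq,$$
where an empty exterior product is $1$. Let $w_p=\sum_{|\bq|=p}\omega_\bq\otimes u_\bq$. Since $w_0=\bx^{-\balpha-\bone}$, it is enough to check the conditions of Remark \ref{rem:chain} with $P=\Sylv_\balpha$. By \eqref{eq:decomp},
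\begin{equation}\label{eq:expand}
\partial(\omega_\bq\otimes u_\bq)=\sum_{j=1}^r\ \sum_{l<n_j}(\omega_\bq\wedge G_{j,l})\otimes y_{j,l}u_\bq+(\omega_\bq\wedge G_\infty)\otimes zu_\bq.
\end{equation}
If $l<q_j$, then $\omega_\bq\wedge G_{j,l}=0$, because a factor is repeated. If $q_j<l\leq n_j$, then $y_{j,l}u_\bq=0$ in $L_\bq$, because the exponent of $x_{j,l}$ is no longer negative. In particular, $zu_\bq=0$ unless $\bq=\bn$.

For $\bq=\bn$ only the last term of \eqref{eq:expand} remains, and $zu_\bn=1$. Hence
$$\partial w_n=\omega_\bn\wedge G_\infty=\Sylv_\balpha.$$
For $\bq\neq\bn$ only the terms with $l=q_j<n_j$ remain, and in these terms
$$\omega_\bq\wedge G_{j,q_j}=(-1)^{q_{j+1}+\cdots+q_r}\,\omega_{\bq+\be_j},\qquad y_{j,q_j}u_\bq=\pi_j(u_{\bq+\be_j}).$$
By \eqref{eq:pi}, their sum is the component of $\pi w_{p+1}$ in $K^{p+1}\otimes_CL_\bq$, where $p=|\bq|$. Hence $\partial w_p=\pi w_{p+1}$ for all $p<n$.
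\end{proof}

\begin{thm}\label{thm:basis}
The classes $\sylv_\balpha$, for $\bx^\balpha$ of degree $\bmu$, do not depend on the decompositions \eqref{eq:decomp} and form an $A$-basis of $(I^{\sat}/I)_{\bdelta-\bmu}$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:key}, the isomorphism $\tau_{\bdelta-\bmu}$ of Corollary \ref{cor:box} sends these classes to the basis of $\Hom_A(C_\bmu,A)$ that is dual to the monomials.
\end{proof}

This proves Theorem \ref{thmB}. The case $\bmu=\bzero$ says that the twisted Jacobian freely generates $(I^{\sat}/I)_\bdelta$. The multiplication table of \cite[Theorem 4.7]{BCN} is now a consequence as well.

\begin{cor}\label{cor:table}
The following properties hold.
\begin{enumerate}
\item For all $\bnu\in\ZZ^r$, $P\in(I^{\sat}/I)_\bnu$ and $R\in B_{\bdelta-\bnu}$, we have $RP=\tau_\bnu(P)(R)\,\sylv_\bzero$.
\item If $\bx^\balpha$ and $\bx^\bbeta$ have degree $\bmu$, then $\bx^\bbeta\sylv_\balpha$ is $\sylv_\bzero$ for $\bbeta=\balpha$, and is zero otherwise.
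\item Reordering the polynomials, the sets $\bx_j$, or the variables inside each set multiplies all the classes $\sylv_\balpha$ by one and the same sign.
\end{enumerate}
\end{cor}

\begin{proof}
As $\tau$ is $C$-linear and $\tau(\Sylv_\bzero)=\bx^{-\bone}$, the two sides of (1) have the same image under the injective map $\tau_\bdelta$. Assertion (2) follows from (1) and Proposition \ref{prop:key}.

For (3), let $\sylv'_\balpha$ be the class attached to the monomial $\bx^\balpha$ for the new ordering. If $k=\ZZ$, the only units of $A$ are $\pm1$, so Theorem \ref{thm:basis} for the two orderings gives $\sylv'_\bzero=\varepsilon\,\sylv_\bzero$ with $\varepsilon=\pm1$. This identity specializes from $\ZZ$ to any $k$. By (2), the classes $\sylv'_\balpha$ and $\varepsilon\,\sylv_\balpha$ then have the same product with every monomial of degree $\bmu$. By (1) and Corollary \ref{cor:box}, they are equal.
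\end{proof}

\section{Application to Hybrid Elimination Matrices}\label{sec:matrices}

We close with the form in which Theorem \ref{thmB} is used for elimination in \cite[Section 5]{BCN}. Let $\bmu$ satisfy \eqref{eq:box} and put $\bnu=\bdelta-\bmu$. The hybrid matrix $\HH_\bnu$ has one row for each monomial of degree $\bnu$. Its columns are the coefficient vectors of the products $\bx^\bbeta F_i$ of degree $\bnu$ and of the forms $\Sylv_\balpha$ with $\deg\bx^\balpha=\bmu$.

\begin{prop}[{\cite[Proposition 5.2]{BCN}}]
The cokernel of $\HH_\bnu$ is the $A$-module $(C/I^{\sat})_\bnu$.
\end{prop}

\begin{proof}
The columns of the first kind span $I_\bnu$. By Theorem \ref{thm:basis}, those of the second kind span $I^{\sat}_\bnu$ modulo $I_\bnu$.
\end{proof}

\begin{exmp}
Take three generic polynomials of bidegree $(a,b)$ on $\PP^1\times\PP^1$, so that $\bdelta=(3a-2,3b-2)$. Given $\balpha$, write $s_l=y_{1,l}$ and $t_l=y_{2,l}$. A decomposition \eqref{eq:decomp} reads $F=s_0G_1+t_0G_2+s_1t_1G_\infty$, and the chain in the proof of Proposition \ref{prop:key} is
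$$w_0=\frac1{s_0s_1t_0t_1},\qquad
w_1=\Big(\frac{G_1}{s_1t_0t_1},\ \frac{G_2}{s_0s_1t_1}\Big),\qquad
w_2=\frac{G_1\wedge G_2}{s_1t_1}.$$
Here pairs refer to $L_1=L_{(1,0)}\oplus L_{(0,1)}$. The proof consists of the three equalities
\begin{align*}
\partial w_0&=\frac{G_1}{s_1t_0t_1}+\frac{G_2}{s_0s_1t_1}=\pi w_1,\\
\partial w_1&=\Big(\frac{G_1\wedge G_2}{s_1t_1},\ -\frac{G_1\wedge G_2}{s_1t_1}\Big)=\pi w_2,\\
\partial w_2&=\det(G_1,G_2,G_\infty).
\end{align*}
For $\bmu=(a-1,b-1)$ there are $ab$ Sylvester forms, of bidegree $(2a-1,2b-1)$. Together with the $3ab$ products $\bx^\bbeta F_i$ they fill a square matrix of order $4ab$. As observed in \cite[Example 5.6]{BCN}, it corresponds to one of the resultant matrices of Dixon \cite{Dixon}.
\end{exmp}

\end{document}
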